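\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\def\pf{\medskip\noindent {\bf Proof.}~~}
\def\dfn#1{{\sl #1}}
\newcommand{\less}{\setminus}
\def\qed{\hfill $\blacksquare$\medskip}
\def\es{\emptyset}
\newcommand{\clm}[1]{\medskip\noindent (#1)~~}

\begin{document}

\title{Gallai-Ramsey numbers of paths and even cycles with many chords}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gallai coloring is an edge-coloring of a complete graph in which no triangle receives three colors. The Gallai-Ramsey number $GR(H_1,\ldots,H_k)$ is the smallest $N$ for which every Gallai coloring of $K_N$ with colors $1,\ldots,k$ has a copy of $H_i$ in color $i$ for some $i$. Zhang, Song and Chen determined this number when all the $H_i$ are even cycles of the same length with one chord. We determine it for every list of paths and even cycles: if $H_1$ has the largest order, then
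\[GR(H_1,\ldots,H_k)=|H_1|+\sum_{i=2}^k\big(\lfloor |H_i|/2\rfloor-1\big),\]
except that the value is larger by one when $|H_1|=4$ and $C_4$ occurs at least twice. This proves a conjecture of Song and Zhang. Moreover, the value does not change if each cycle of length $2n\ge6$ is required to have at least $\max\{1,n^2/18-2n\}$ chords in its own color. In particular, $(n-1)k+n+1$ vertices force a single color to contain cycles of all even lengths from $4$ to $2n$, each with quadratically many chords.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $|G|$ for the order of a graph $G$, and $P_m$, $C_m$, $K_m$ for the path, the cycle and the complete graph of order $m$. Let $[k]:=\{1,\ldots,k\}$, and let $\Theta_m$ be the family of cycles of length $m$ with one chord. A copy of a family means a copy of one of its members. The Ramsey number $R(H_1,H_2)$ is the smallest $N$ such that every red/blue coloring of $E(K_N)$ has a red $H_1$ or a blue $H_2$. For paths and cycles these numbers were found by Gerencs\'er and Gy\'arf\'as~\cite{GG}, Rosta~\cite{Rosta}, Faudree and Schelp~\cite{FS}, and Faudree, Lawrence, Parsons and Schelp~\cite{FLPS}.

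We study the same question for many colors when rainbow triangles are forbidden. A \dfn{Gallai $k$-colored complete graph} is a pair $(G,\tau)$, where $G$ is complete and $\tau:E(G)\to[k]$ gives no triangle three distinct colors. The \dfn{Gallai-Ramsey number} $GR(H_1,\ldots,H_k)$ is the smallest $N$ such that every such $(G,\tau)$ of order $N$ has a copy of $H_i$ in color $i$ for some $i\in[k]$. We write $GR_k(H)$ when every $H_i$ is $H$. The basic tool in the subject is the following theorem; see also~\cite{GS}.

\begin{thm}[\cite{Gallai}]\label{Gallai}
The vertex set of a Gallai colored complete graph of order at least two has a partition into two or more nonempty parts such that any two parts are joined in a single color, and at most two colors in all occur between the parts.
\end{thm}

Such a partition is a \dfn{Gallai partition}. Gallai-Ramsey numbers of short paths and cycles were computed in~\cite{FGJM,FM}, and Hall, Magnant, Ozeki and Tsugaki~\cite{Hall} proved that $GR_k(C_{2n})\le (n-1)k+3n$. The exact value is due to Zhang, Song and Chen. Let $q_\tau(G,n)$ count the colors that have a connected component on at least $n$ vertices.

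\begin{thm}[\cite{ZSC}]\label{ZSC}
Let $n\ge3$. A Gallai colored complete graph $(G,\tau)$ with $|G|\ge (n-1)\,q_\tau(G,n)+n+1$ has a monochromatic $\Theta_{2n}$. Consequently, $GR_k(\Theta_{2n})=GR_k(C_{2n})=(n-1)k+n+1$ for all $k\ge2$.
\end{thm}

Theorem~\ref{ZSC} asks for the same length in every color. For different lengths there is the following conjecture, posed by Song and published by Song and Zhang.

\begin{conj}[\cite{SZ}]\label{Song}
Let $n\ge3$ and $k\ge2$. Let $G_i:=P_{2i+3}$ for $0\le i\le n-2$, and let $G_{n-1}\in\{C_{2n},P_{2n+1}\}$. If $n-1\ge i_1\ge\cdots\ge i_k\ge0$, then
$GR(G_{i_1},\ldots,G_{i_k})=|G_{i_1}|+\sum_{j=2}^k i_j$.
\end{conj}

Conjecture~\ref{Song} was verified for $n\in\{3,4\}$ in~\cite{SZ}, and for $n\in\{5,6\}$ by Lei, Shi, Song and Zhang~\cite{LSSZ}. To our knowledge it has remained open for every $n\ge7$. A formula of the same type for disjoint unions of copies of $P_3$ was recently proved by Zhang, Chen and Chen~\cite{ZCC}.

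In this paper we allow an arbitrary path or even cycle in each color, and we ask for many chords. Put
\[\varphi(2):=0\qquad\text{and}\qquad \varphi(n):=\max\{1,\ n^2/18-2n\}\quad\text{for }n\ge3.\]
Let $\Theta^*_{2n}$ be the family of cycles of length $2n$ with at least $\varphi(n)$ chords; containing $\Theta_4^*$ is the same as containing $C_4$. A \dfn{target} is a path $P_m$ with $m\ge2$ or a family $\Theta^*_{2n}$ with $n\ge2$. For any of the graphs or families $H$ above, $|H|$ is the order of its members and $\nu(H):=\lfloor|H|/2\rfloor$. Our main result is the following.

\begin{thm}\label{main}
Let $H_1,\ldots,H_k$ be targets. Let $\mu$ be an integer with $\mu\ge|H_i|/2$ for all $i\in[k]$, and with $\mu\ge3$ if at least two of the $H_i$ are $\Theta_4^*$. Let $(G,\tau)$ be a Gallai $k$-colored complete graph, and let $I$ be the set of colors having a component on more than $\mu$ vertices. If
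\[|G|\ge\mu+1+\sum_{i\in I}\big(\nu(H_i)-1\big),\]
then $(G,\tau)$ has a copy of $H_i$ in color $i$ for some $i\in I$.
\end{thm}

This determines the Gallai-Ramsey numbers exactly.

\begin{thm}\label{exact}
Let each of $H_1,\ldots,H_k$ be a path of order at least two, an even cycle, or one of the families $\Theta_{2n}$, $\Theta^*_{2n}$ with $n\ge3$; the orders may differ. If $|H_1|\ge\cdots\ge|H_k|$, then
\[GR(H_1,\ldots,H_k)=|H_1|+\sum_{i=2}^k\big(\nu(H_i)-1\big)+\varepsilon,\]
where $\varepsilon=1$ if $|H_1|=4$ and at least two of the $H_i$ are $C_4$, and $\varepsilon=0$ otherwise.
\end{thm}

\pf For the upper bound, replace each $C_{2n}$ and $\Theta_{2n}$ by $\Theta^*_{2n}$, and apply Theorem~\ref{main} with $\mu=\lceil|H_1|/2\rceil+\varepsilon$. The lower bound is the construction of Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. Start with $K_{|H_1|-1}$ in color $1$. For $i=2,\ldots,k$ in turn, add $\nu(H_i)-1$ vertices and give all new edges color $i$. No triangle is rainbow, color $1$ has no $H_1$, and for $i\ge2$ color $i$ has no matching of size $\nu(H_i)$ and hence no $H_i$. When $\varepsilon=1$, start instead with $K_5$ decomposed into two $5$-cycles in two of the colors assigned to $C_4$, and add vertices in the same way for the other colors.\qed

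Since $\nu(G_i)-1=i$ in Conjecture~\ref{Song}, we obtain the following.

\begin{cor}
Conjecture~\ref{Song} is true for all $n\ge3$ and $k\ge2$.
\end{cor}

The freedom to vary the lengths also strengthens Theorem~\ref{ZSC} in its own setting.

\begin{cor}\label{pan}
Let $n\ge3$, and let $(G,\tau)$ be a Gallai colored complete graph with $|G|\ge(n-1)\,q_\tau(G,n+1)+n+1$. Then some one color contains $\Theta^*_{2\ell}$ for every $\ell$ with $2\le\ell\le n$.
\end{cor}

\pf Otherwise each color $i$ misses $\Theta^*_{2\ell_i}$ for some $\ell_i$ with $2\le\ell_i\le n$. This contradicts Theorem~\ref{main} with $\mu=n$.\qed

Corollary~\ref{pan} improves Theorem~\ref{ZSC} in three ways: it gives all even lengths in one color, it gives quadratically many chords, and it counts only the colors with a component on at least $n+1$ vertices. The number $n+1$ cannot be raised, as the above construction shows when started from a monochromatic $K_{n+1}$. The order of magnitude of $\varphi$ is clearly best possible. We make no such claim for the constant $1/18$, and $\varphi(n)>1$ only for $n\ge37$.

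For two colors and large $n$, Skokan and Stein~\cite{SS} showed that linearly many prescribed chords can be added to $C_{2n}$ without changing its Ramsey number, provided the resulting graph is bipartite and has bounded degree. Our chords are more numerous but are not prescribed. For cycles of all even lengths in one color in two-colored dense graphs, see Balogh, Kostochka, Lavrov and Liu~\cite{BKLL}.

The proof of Theorem~\ref{main} does not use Theorem~\ref{ZSC}. We outline it in Section~\ref{overview}, prove two lemmas on cycles in Section~\ref{prelim}, and complete it in Section~\ref{proof}.

We end this section with some terminology. A \dfn{blow-up} is a complete multipartite graph whose edges are colored red and blue so that any two parts are joined in a single color. Two vertices of the same part are \dfn{twins}; they have the same red neighbors and the same blue neighbors. Induced subgraphs of blow-ups are blow-ups. A set $A$ is \dfn{red-complete} to a set $B$ if every vertex of $A$ is joined to every vertex of $B$ by a red edge, and a vertex is red-complete to an edge if it is red-complete to its two ends. We use the same words for blue. A monochromatic $C_{2n}$ is \dfn{rich} if it has at least $\varphi(n)$ chords in its own color. For $n\ge3$ this says that, in its color, the cycle has a chord and its vertex set spans at least $n^2/18$ edges.

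\section{An overview of the proof of Theorem~\ref{main}}\label{overview}

As in~\cite{Hall,ZSC}, we first discard vertices that are joined in one color to a large set. This leaves a blow-up with parts of order at most $\mu$. The essential case is a blow-up on $2a+b-1$ vertices, where $a\ge b$, in which we seek a rich red $C_{2a}$ or a rich blue $C_{2b}$. Lemma~\ref{upgrade} shows that any red $C_{2a}$ already yields one of these.

Suppose then that there is no red $C_{2a}$. Induction on $a$ provides a red cycle $C$ of length $2a-2$. Following~\cite{ZSC}, we single out the vertices of $C$ that have a twin outside $C$. Together with the vertices outside $C$, they span a blue complete multipartite graph. The new step, Lemma~\ref{extend}, is to take a matching $M$ in the rest of $C$ and to spend one edge of $M$ at a time on merging two blue paths. The merges are distributed so that the resulting paths can be joined into a blue cycle of length exactly $2b$. Each merge is made through a vertex of large blue degree, and this supplies the chords. Paths are then deduced from cycles by a second induction.

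\section{Preliminaries}\label{prelim}

We need the following known results.

\begin{thm}[\cite{Rosta,FS,FLPS}]\label{two}
We have $R(C_{2n},C_{2n})=3n-1$ for $n\ge3$. Moreover, $R(C_6,C_4)=7$, $R(C_4,C_4)=6$ and $R(C_4,P_4)=5$.
\end{thm}

\begin{thm}[\cite{Posa}]\label{Posa}
Let $G$ be a graph with $|G|\ge3$. If for every integer $j$ with $1\le j<|G|/2$ fewer than $j$ vertices have degree at most $j$, then $G$ is Hamiltonian.
\end{thm}

Theorem~\ref{Posa} contains Dirac's theorem, and gives part (i) of the next lemma.

\begin{lem}\label{basic}
Let $n\ge2$.
\begin{enumerate}[\rm(i)]
\item A graph on $2n$ vertices with minimum degree at least $n$, such as $K_{n,n}$, contains $\Theta^*_{2n}$.
\item Let a set $U$ with $|U|\ge2n$ be partitioned into classes, each of which omits at least $n$ elements of $U$. Then $\sum_K\min\{|K|,n\}\ge2n$, where $K$ ranges over the classes. Consequently, a complete multipartite graph with these classes contains $\Theta^*_{2n}$.
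\end{enumerate}
\end{lem}

\pf The graph in (i) is Hamiltonian and has at least $n^2$ edges. In (ii), if some class has at least $n$ elements, then it contributes $n$ to the sum, and the other classes together contribute at least $n$. Otherwise the sum is $|U|$. We may therefore choose $2n$ vertices with at most $n$ from each class and apply (i).\qed

The next lemma provides chords for the longer cycle. The argument for a chordless cycle is adapted from~\cite{ZSC}.

\begin{lem}\label{upgrade}
Let $a\ge b\ge2$, and let $\Gamma$ be a blow-up with $|\Gamma|\ge a+2b-1$. If $\Gamma$ has a red $C_{2a}$, then it has a rich red $C_{2a}$ or a rich blue $C_{2b}$.
\end{lem}

\pf Let $C=x_1x_2\cdots x_{2a}$ be a red cycle. We may assume that $C$ is not rich, so $a\ge3$.

Suppose first that $C$ has no red chord. Two twins on $C$ would then have the same two neighbors along $C$, which is impossible since $|C|\ge6$. So all chords of $C$ are blue edges. If $b=2$, then $x_1x_4x_2x_5$ is a blue $C_4$. If $b\ge3$, then any $2b$ vertices of $C$ span a blue graph of minimum degree at least $2b-3\ge b$, and Lemma~\ref{basic}(i) applies.

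Hence we may assume that $C$ has a red chord. Then $V(C)$ spans fewer than $a^2/18$ red edges, and so $a>36$. For $v\in V(C)$, let $d(v)$ be the number of red neighbors of $v$ on $C$, and let $\bar d(v)$ be the number of other vertices of $C$ that are not blue neighbors of $v$. The successors along $C$ of the vertices in the part of $v$ are distinct red neighbors of $v$. Thus $v$ has fewer than $d(v)$ twins on $C$, and $\bar d(v)<2d(v)$. It follows that
\[\sum_{v\in V(C)}\bar d(v)<\frac{2a^2}{9}.\]

Assume that $b\le a/2$. By averaging, some set $W$ of $4b$ vertices of $C$ contains at most $(2b/a)^2\cdot 2a^2/9<b^2$ ordered pairs of distinct vertices not joined in blue. So fewer than $b$ vertices of $W$ fail to be joined in blue to $b$ or more other vertices of $W$. Any $2b$ of the remaining vertices span a blue graph of minimum degree at least $b$, and Lemma~\ref{basic}(i) applies.

Now assume that $b>a/2$, so $b>18$. Let $Q:=\{v\in V(C):\bar d(v)<2b/3\}$ and $z:=2b-|Q|$. If $z\le0$, apply Lemma~\ref{basic}(i) to any $2b$ vertices of $Q$. So let $z\ge1$. We have $|V(C)\less Q|<a^2/(3b)$ and $a^2/b=a+a(a-b)/b\le3a-2b$. Therefore
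\[3z<6b-6a+(3a-2b)=4b-3a\le b\qquad\text{and}\qquad |Q|-2z=2b-3z>a.\]
Each $v\in Q$ has at least $2b-z-1-\bar d(v)>b-1$ blue neighbors in $Q$.

Suppose that some $z$ vertices outside $Q$ each have more than $z$ blue neighbors in $Q$. Together with $Q$ they span a blue graph on $2b$ vertices, in which all degrees exceed $z$ and at most $z$ degrees are less than $b$. This graph is Hamiltonian by Theorem~\ref{Posa}. It has at least $b|Q|/2>b^2/2$ edges, so we obtain a rich blue $C_{2b}$.

Otherwise at least $|\Gamma|-|Q|-(z-1)=|\Gamma|-2b+1\ge a$ vertices outside $Q$ have at most $z$ blue neighbors in $Q$. Let $Y$ consist of $a$ of them. Since $z<b$, no vertex of $Y$ has a twin in $Q$. So each vertex of $Y$ is joined in red to all but at most $z$ vertices of $Q$, and any two have more than $a$ common red neighbors in $Q$. We can thus greedily build a red $C_{2a}$ that alternates between $Y$ and $Q$. Its vertex set spans at least $a(a-z)>2a^2/3$ red edges, so it is rich.\qed

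The following lemma is the main step of the paper.

\begin{lem}\label{extend}
Let $b\ge2$ and $a\ge\max\{b,4\}$. Let $\Gamma$ be a blow-up on $2a+b-1$ vertices with no red $C_{2a}$, in which every part has at most $a$ vertices. Let $C$ be a red $C_{2a-2}$ in $\Gamma$, and let $Y:=V(\Gamma)\less V(C)$. Call a part \dfn{split} if it meets both $V(C)$ and $Y$.
\begin{enumerate}[\rm(i)]
\item If no part is split, then there is $y^*\in Y$ such that every $Y'\subseteq Y\less\{y^*\}$ with $2\le|Y'|\le a-1$ lies on a rich blue cycle of length $2|Y'|$ whose other vertices belong to $C$.
\item If some part is split, then $\Gamma$ has a rich blue $C_{2b}$.
\end{enumerate}
\end{lem}

\pf Note that $|Y|=b+1$. Write $C=x_1x_2\cdots x_{2a-2}$, with indices modulo $2a-2$. We begin with four claims. The first is standard, and the second appears in~\cite{ZSC}.

\clm{1} Let $y,y'\in Y$ be distinct.
\begin{enumerate}[\rm(a)]
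\item The vertices $y$ and $y'$ are not red-complete to two different edges of $C$, respectively.
\item If $yx_i$ and $y'x_{i+1}$ are red, then $yy'$ is not a red edge.
\item There is at most one index $i$ for which $yx_i$ and $y'x_{i+1}$ are red.
\end{enumerate}

\pf If (a) or (b) fails, inserting $y$ and $y'$ into $C$ gives a red $C_{2a}$. If $i$ and $j$ are two indices as in (c), then $x_i\,y\,x_jx_{j-1}\cdots x_{i+1}\,y'\,x_{j+1}x_{j+2}\cdots x_i$ is a red $C_{2a}$.\qed

\clm{2} Every split part $P$ is blue-complete to $Y\less P$, and hence to every other split part.

\pf Let $x\in P\cap V(C)$ and $t\in P\cap Y$. If $y\in Y\less P$ is joined to $P$ in red, then replacing $x$ by the path $xyt$ turns $C$ into a red $C_{2a}$.\qed

If some vertex of $Y$ is red-complete to an edge of $C$, let $y^*$ and $e$ be such a vertex and edge. Otherwise choose $y^*\in Y$ and $e\in E(C)$ arbitrarily. By (1a),
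\begin{equation}\tag{$*$}
\text{no vertex of $Y\less\{y^*\}$ is red-complete to an edge of $C$ other than $e$.}
\end{equation}
Call a vertex \dfn{regular} if its part meets $Y\less\{y^*\}$. Let $S$ be the set of regular vertices of $C$. If $y^*$ is not regular and its part is split, we also put into $S$ one twin $x^*$ of $y^*$. Thus $S$ lies in the union of the split parts and meets each of them. Let $s:=|S|$ and $U:=Y\cup S$. Deleting $e$ and $S$ from $C$ leaves a union of paths with at least $2a-3-2s$ edges. This union contains a matching $M$ with
\[|M|\ge a-1-s.\]

\clm{3} Every regular vertex $u\in U$ is joined in blue to an end of each edge of $M$.

\pf Let $y\in Y\less\{y^*\}$ lie in the part of $u$. The ends of an edge of $M$ are not regular, so they lie outside this part. By $(*)$, one of them is joined in blue to $y$, and hence to $u$.\qed

\clm{4} If $y,y'\in Y\less\{y^*\}$ and some edge of $M$ contains no common blue neighbor of $y$ and $y'$, then $yy'$ is a blue edge.

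\pf By (3), $y$ is joined in blue to exactly one end of this edge, and $y'$ to exactly the other end. The two remaining edges are red. So $y$ and $y'$ are not twins, and $yy'$ is not red by (1b).\qed

We now describe the operation used throughout. Suppose we have $q$ disjoint blue paths, possibly single vertices, whose ends are regular vertices of $U$, and an edge $f\in M$ disjoint from them. Choose one end of each path. By (3), some end $c$ of $f$ is joined in blue to at least $q/2$ of the chosen vertices, and to all of them if they lie in one part. Hence if $q\ge3$, or if $q=2$ and the ends lie in one part, we can join two of the paths through $c$. We call this a \dfn{merge} with \dfn{connector} $c$. Each merge uses a new edge of $M$, and the ends of the new path are ends of the old ones.

\medskip
\noindent{\bf Proof of (i).} Here $s=0$ and $|M|=a-1$. Let $m:=|Y'|$, and let $y,y'\in Y'$ be distinct. By $(*)$, an edge of $C$ other than $e$ that contains no common blue neighbor of $y$ and $y'$ has one end joined in red to $y$ and the other to $y'$. By (1c), there are at most two such edges. So the common blue neighbors of $y$ and $y'$ on $C$ cover at least $2a-5$ edges of $C$, and there are at least $a-2\ge2$ of them. This settles the case $m=2$. Let $m\ge3$.

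If $Y'$ spans no blue edge, then by (4) every edge of $M$ has an end that is blue-complete to $Y'$. This gives a blue $K_{m,m}$ with one side $Y'$, and we are done. So assume that $Y'$ spans a blue edge.

Starting from the single vertices of $Y'$, perform $m-3$ merges to obtain three paths $Q_1,Q_2,Q_3$, and orient each of them. At least three edges of $M$ are still unused. With indices modulo $3$, let $A_j$ be the set of vertices of $C$, other than the connectors, that are joined in blue to the last vertex of $Q_j$ and to the first vertex of $Q_{j+1}$. Then $|A_j|\ge a-2-(m-3)\ge2$. If $A_1,A_2,A_3$ have distinct representatives, we use these to close the paths into a cycle. Otherwise, by Hall's theorem, they all equal one set $A$ of size two, which is blue-complete to all the ends. Some unused edge of $M$ avoids $A$. We use it for one more merge, and close the two remaining paths into a cycle through $A$.

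In both cases we obtain a blue $C_{2m}$ alternating between $Y'$ and $V(C)$. The blue edge inside $Y'$ is a chord. Counting the blue edges from the vertices of $C$ on this cycle to $Y'$, we find at least $6+\sum_{q=4}^m q/2\ge m^2/4$ of them. Hence the cycle is rich.

\medskip
\noindent{\bf Proof of (ii).} Here $s\ge1$ and $|U|=b+s+1$. Partition $U$ into \dfn{classes}: the sets $U\cap P$ for the split parts $P$, which we call split classes, and the possibly empty set $L\subseteq Y$ of all other vertices. There are at most $s$ split classes. Each of them is either a whole part consisting of regular vertices, or the pair $\{x^*,y^*\}$. All vertices of $L\less\{y^*\}$ are regular. By (2), distinct classes are blue-complete to each other.

By (3), a regular split class $P$ is blue-complete to at least
\[|U\less P|+|M|\ge(b+s+1-a)+(a-1-s)=b\]
vertices. If $|P|\ge b$, we have a blue $K_{b,b}$. So we may assume that every split class has at most $b$ vertices. Let $r:=s+1\ge2$, so that $|U|=b+r$. Then every class omits at least $r$ vertices of $U$; for $L$ this holds because it omits $S$ and a vertex of $Y$. If $r\ge b$, we are done by Lemma~\ref{basic}(ii). So assume that $r<b$. We first find a blue cycle $D$ of length $2b$ through all of $U$. Its other vertices will be $b-r=b-1-s\le|M|$ ends of distinct edges of $M$.

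\medskip
\noindent{\sl Case 1: $r\ge3$, or $y^*\notin L$, or $|L|\le2$.} For each class $K$ define
\[\ell(K):=\begin{cases}
1&\text{if $K$ is a regular split class,}\\
2&\text{if $K$ is the split class $\{x^*,y^*\}$,}\\
\min\{|L|,2\}&\text{if $K=L$ and $y^*\notin L$,}\\
\min\{|L|,3\}&\text{if $K=L$ and $y^*\in L$.}
\end{cases}\]
As long as unused edges of $M$ remain, merges within $K$ can turn $K$ into any number of paths between $\ell(K)$ and $|K|$, each with both ends in $K$. Here, if $y^*\in L$, we leave $y^*$ as a path on its own. We have $\ell(K)\le\min\{|K|,r\}$ for every $K$. Since $y^*$ lies in only one class, Lemma~\ref{basic}(ii) gives
\[\sum_K\ell(K)\le s+3\le2r\le\sum_K\min\{|K|,r\}.\]
So we can choose integers $q(K)$ with $\ell(K)\le q(K)\le\min\{|K|,r\}$ and $\sum_Kq(K)=2r$. Turn each class $K$ into $q(K)$ paths. This takes $|U|-2r=b-r$ merges in total, so $M$ is large enough. Form a graph on the $2r$ paths, joining two of them if they come from different classes. Its minimum degree is at least $r$, so it has a Hamilton cycle. Linking the paths in this cyclic order gives a blue cycle $D$ of length $|U|+(b-r)=2b$.

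\medskip
\noindent{\sl Case 2: $r=2$, $y^*\in L$ and $|L|\ge3$.} There is exactly one split class $P$, it is regular, and $|P|+|L|=b+2$. Merge $L\less\{y^*\}$ into two paths $Q_1,Q_2$. Merge $P$ into two paths, and join these through $y^*$ into a path $Q_0$ with both ends in $P$. This takes $b-3$ merges, so some edge $cc'\in M$ is unused. Recall that $P$ is blue-complete to $L$.

If $c$ or $c'$ is a common blue neighbor of an end of $Q_1$ and an end of $Q_2$, we join $Q_1$ to $Q_2$ through it and close the cycle with $Q_0$. Otherwise, by (3), we may assume that all ends of $Q_1$ are joined in blue to $c$, and all ends of $Q_2$ to $c'$. By (4), the ends of $Q_1$ are blue-complete to the ends of $Q_2$. By (3) and symmetry, we may assume that $c$ is blue-complete to $P$. Then $Q_0,c,Q_1,Q_2$ form a blue cycle in this order. In both situations we obtain a blue cycle $D$ of length $(b+2)+(b-2)=2b$.

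\medskip
It remains to show that $D$ is rich. Let $u:=|U|\ge b+2\ge5$. Since $U$ has at least two nonempty classes, some vertex of $U$ has three blue neighbors in $U$, so $D$ has a chord. Let $K$ be a largest class and $\kappa:=|K|$. If $\kappa\le3u/4$, then $U$ spans at least $u^2/8$ blue edges. Otherwise $r\le u-\kappa<u/4$, and at least $\kappa-1$ vertices of $K$ were merged into at most $r$ paths. The connectors of these merges send at least
\[\sum_{q=r+1}^{\kappa-1}\frac q2=\frac{(\kappa+r)(\kappa-r-1)}4\ge\frac14\cdot\frac{3b}4\cdot\frac b2>\frac{b^2}{18}\]
blue edges to $U$. In either case $D$ is rich.\qed

\section{Proof of Theorem~\ref{main}}\label{proof}

We prove the two-color statement for blow-ups, first for cycles and then for all targets. Theorem~\ref{main} is then reduced to it.

\begin{lem}\label{cycles}
Let $a\ge b\ge2$ and $\mu\ge\max\{a,3\}$. Let $\Gamma$ be a blow-up whose parts have at most $\mu$ vertices. If $|\Gamma|\ge\mu+a+b-1$, then $\Gamma$ has a rich red $C_{2a}$ or a rich blue $C_{2b}$.
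\end{lem}

\pf Suppose not, and take a counterexample with $a$ minimum. At least $a+b-1$ vertices lie outside any given part, so every part is red-complete to $a$ vertices or blue-complete to $b$ vertices. By Lemma~\ref{basic}(i), every part has at most $a-1$ vertices. If $a=2$, then $\Gamma$ is a complete graph on at least six vertices, contrary to Theorem~\ref{two}. So $a\ge3$. After deleting vertices we may assume that $|\Gamma|=2a+b-1$. By Lemma~\ref{upgrade}, $\Gamma$ has no red $C_{2a}$, and if $a=b$ it has no blue $C_{2a}$ either.

\medskip
\noindent{\sl Case 1: $a=3$.} Then $\Gamma$ has no red $C_6$ and no blue $C_{2b}$. By Theorem~\ref{two}, some part is a pair $\{u,v\}$. Let $R$ and $B$ be its sets of red and blue neighbors, so $|R|+|B|=b+3$. If $b=2$, then $|B|\le1$. If $b=3$, we may assume by symmetry that $|R|\ge|B|$. In both cases $|R|\ge3$.

No vertex $z\in B$ has two red neighbors $w_1,w_2\in R$, for otherwise $uw_1zw_2vw_3$ is a red $C_6$ for any third vertex $w_3\in R$. If $|R|=3$, then $b=|B|=3$, and likewise no vertex of $R$ has two blue neighbors in $B$. This is impossible, as there are nine edges between $R$ and $B$. So $|R|\ge4$.

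Any two red edges inside $R$ extend through $u$ and $v$ to a red $C_6$, so $R$ spans at most one red edge. The ends of such an edge therefore have no twins. Hence each vertex of $R$ is joined in blue to all but at most one of the other vertices of $R$. Any four vertices of $R$ thus span a blue $C_4$, and so $b=3$.

If $|R|\ge5$, then the six vertices of $R\cup B$ span a blue graph of minimum degree at least three, which has a $C_6$. So $|R|=4$. Let $B=\{z,z'\}$, and let $w_1w_2w_3w_4$ be a blue cycle on $R$, with indices modulo $4$. Each of $z,z'$ has at most one red neighbor in $R$, so $zw_i$ and $z'w_{i+2}$ are blue for some $i$. Then $uzw_iw_{i+1}w_{i+2}z'$ is a blue $C_6$, a contradiction.

\medskip
\noindent{\sl Case 2: $a\ge4$ and $a>b$.} By the minimality of $a$, the lemma holds with $(a-1,b,a-1)$ in place of $(a,b,\mu)$. So $\Gamma$ has a red $C_{2a-2}$. Now Lemma~\ref{extend} gives a rich blue $C_{2b}$, where in part (i) we take $Y'=Y\less\{y^*\}$. This is a contradiction.

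\medskip
\noindent{\sl Case 3: $a=b\ge4$.} By Lemma~\ref{extend}(ii), applied in either color, no monochromatic $C_{2a-2}$ splits a part. By Theorem~\ref{two}, $\Gamma$ has twins $u$ and $v$. Deleting them leaves $3a-3$ vertices. By the minimality of $a$, applied with $(a-1,a-1,a-1)$, these vertices span a monochromatic $C_{2a-2}$, say a red one.

Let $Y$ and $y^*$ be as in Lemma~\ref{extend}(i) for this cycle. We may assume that $v\ne y^*$. Since $|Y|=a+1$, there is a set $Y'\subseteq Y\less\{y^*,u\}$ of size $a-1$ containing $v$. Lemma~\ref{extend}(i) gives a blue $C_{2a-2}$ that contains $v$ but not $u$. This cycle splits a part, a contradiction.\qed

\begin{lem}\label{targets}
Let $F$ and $H$ be targets. Let $\mu\ge\max\{|F|,|H|\}/2$ be an integer, with $\mu\ge3$ if $F=H=\Theta_4^*$. Let $\Gamma$ be a blow-up whose parts have at most $\mu$ vertices. If $|\Gamma|\ge\mu+\nu(F)+\nu(H)-1$, then $\Gamma$ has a red $F$ or a blue $H$.
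\end{lem}

\pf We use induction on $|F|+|H|$. Let $n:=\nu(F)$ and $b:=\nu(H)$, and suppose that $\Gamma$ has no red $F$ and no blue $H$. Up to symmetry there are three cases.

\medskip
\noindent{\sl Case 1: $H=P_2$.} All edges are red, $|\Gamma|\ge\mu+n\ge|F|$, and each part omits at least $n$ vertices. In particular $\Gamma$ is connected, so it contains $F$ if $n=1$. If $n\ge2$, then $\Gamma$ has a rich $C_{2n}$ by Lemma~\ref{basic}(ii). This cycle contains $P_{2n}$, and it extends to $P_{2n+1}$ when $|F|=2n+1$. So $\Gamma$ contains $F$, a contradiction.

\medskip
\noindent{\sl Case 2: $|F|$ and $|H|$ are even and at least four.} By Lemma~\ref{cycles}, we must have $\mu=2$. Then $|F|=|H|=4$, one of the two targets is $P_4$, and $|\Gamma|\ge5$. A part with two vertices would give a monochromatic $C_4$. So $\Gamma$ is complete, contrary to $R(C_4,P_4)=5$.

\medskip
\noindent{\sl Case 3: $H=P_{2b+1}$.} Then $\mu\ge b+1$. Apply induction with $H$ replaced by $P_2$ if $b=1$, and by $\Theta^*_{2b}$ if $b\ge2$. We obtain a blue edge or a blue cycle on a set $D$ of $2b$ vertices. Let $Z:=V(\Gamma)\less D$. Since there is no blue $H$, no blue edge leaves $D$. It follows that no vertex of $Z$ has a twin in $D$, and so $D$ is red-complete to $Z$. Also
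\[|Z|\ge\mu+n-b-1\ge\max\{n,\ |F|-2b\}.\]
If $2b\ge|F|/2$, then there is a red $F$ between $D$ and $Z$. So $n':=n-2b\ge0$.

The set $Z$ contains a red $P_{2n'+1}$. This is trivial if $n'=0$. Otherwise it follows by induction for the pair $(P_{2n'+1},H)$, because $|Z|\ge\mu+n'+b-1$. This path, the set $D$, and $2b-1$ further vertices of $Z$ form a red $C_{2n}$. If $|F|=2n+1$, one more vertex of $Z$ is available and gives a red $P_{2n+1}$.

Hence $F=\Theta^*_{2n}$ with $n\ge3$. Since also $n\ge2b$, we have $n\ge b+2$, and thus $|\Gamma|\ge2n+b-1\ge n+2(b+1)-1$. By Lemma~\ref{upgrade}, $\Gamma$ has a rich red $C_{2n}$ or a blue $C_{2b+2}$. The former is a red $F$, and the latter contains a blue $H$, a contradiction.\qed

\noindent{\bf Proof of Theorem~\ref{main}.}~~Suppose that no color $i\in I$ contains $H_i$. Call a set $A\subseteq V(G)$ a \dfn{module} if every vertex outside $A$ is joined to $A$ in a single color. The set $V(G)$ is a module with more than $\mu$ vertices. Let $A$ be a smallest module with more than $\mu$ vertices. For $i\in[k]$, let $X_i$ be the set of vertices outside $A$ that are joined to $A$ in color $i$. Then $X_i=\es$ for $i\notin I$. For $i\in I$ we have $|X_i|\le\nu(H_i)-1$, because $K_{\nu(H_i),\mu}$ contains $H_i$.

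By Theorem~\ref{Gallai}, $G[A]$ has a Gallai partition; choose one with the fewest parts. Its parts are modules of $G$ smaller than $A$, so each has at most $\mu$ vertices. Let $J$ be the set of the one or two colors that occur between its parts. As observed in~\cite{Hall}, each color in $J$ forms a connected spanning subgraph of $G[A]$. This is clear if $|J|=1$. If $|J|=2$, there are at least three parts. If one of the two colors did not connect the parts, then one of its components and the remaining parts would form a Gallai partition with only two parts. Hence $J\subseteq I$.

Let $W:=A\cup\bigcup_{j\in J}X_j$. Then
\[|W|=|G|-\sum_{i\in I\less J}|X_i|\ge\mu+1+\sum_{j\in J}\big(\nu(H_j)-1\big).\]
Call an edge of $G[W]$ \dfn{green} if its color is not in $J$. No edge between $A$ and $W\less A$ is green. If $J=\{i,j\}$, then no edge between $X_i$ and $X_j$ is green, for it would form a rainbow triangle with any vertex of $A$. Therefore each component of the green graph on $W$ lies in a part of the Gallai partition or in one of the sets $X_j$. In particular, it has at most $\mu$ vertices.

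If $xx'$ is green and $z$ lies in another green component, then $zx$ and $zx'$ have colors in $J$. These colors are equal, since the triangle $zxx'$ is not rainbow. Thus any two green components are joined in a single color from $J$. Deleting all edges inside the green components therefore leaves a blow-up $\Gamma$ on $W$, with colors in $J$, whose parts have at most $\mu$ vertices.

If $J=\{i,j\}$, apply Lemma~\ref{targets} to $\Gamma$ with $F=H_i$ and $H=H_j$. If $J=\{i\}$, regard color $i$ as red and apply the lemma with $F=H_i$ and $H=P_2$, noting that $\Gamma$ has no blue edge. In both cases some color in $J\subseteq I$ contains its target. This contradiction completes the proof.\qed

\end{document}
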